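\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Finding a Maximum Clique in a Unit Disk Graph with One Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit disk graph has a vertex for each of $n$ congruent disks in the plane and an edge for each intersecting pair. Espenant, Keil and Mondal [SoCG '23] proved that, given the disks, a maximum clique can be found in $O(n^{2.5}\log n)$ time. Their proof combines two levels of divide and conquer, a geometric case analysis, and a fast geometric matching algorithm. We give a short, self-contained proof that needs none of these. The algorithm slides a vertical strip across the plane and maintains one bipartite matching by augmenting paths. It is deterministic and runs in $O(n^2\log^3 n)$ time, so it also improves the best previous bound of $O(n^{7/3+o(1)})$.
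\end{abstract}

\section{Introduction}

A \emph{unit disk graph} is defined by a set of congruent closed disks in the plane: the disks are the vertices, and two of them are adjacent when they meet. A \emph{clique} is a set of pairwise adjacent vertices. We study the problem of finding a clique of largest size when the disks are given.

Clark, Colbourn and Johnson~\cite{CCJ} solved this problem in $O(n^{4.5})$ time. The bound was lowered to $O(n^{3.5}\log n)$~\cite{AIKS,Breu}, to $O(n^3\log n)$~\cite{EE}, and then to $O(n^{2.5}\log n)$ by Espenant, Keil and Mondal~\cite{EKM}. Chan observed that almost-linear-time maximum flow speeds up the last algorithm to $O(n^{7/3+o(1)})$ (see~\cite{KM}), and Tkachenko and Wang~\cite{TW} made this bound output-sensitive. No better worst-case bound for the exact problem is listed in the recent account of da Fonseca, de Figueiredo and Pereira de S\'a~\cite{FFP}. A randomized approximation scheme with near-linear running time is due to Gao et al.~\cite{Gao}.

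\subsection*{Our Contribution}

We give a simpler proof of the main theorem of~\cite{EKM}, the $O(n^{2.5}\log n)$ bound for unit disk graphs, and obtain the stronger bound $O(n^2\log^3 n)$. The other two results of that paper concern different graph classes and are not treated here.

\textbf{The new step:} Earlier algorithms look for a region whose points split into two cliques. Such a region depends on both coordinates of one or two guessed points, and the effort goes into limiting the guesses. We guess a single number, the position of a vertical strip. The points in the strip need not split into two cliques. Nevertheless, Lemma~\ref{lem:cover} shows in a few lines that one matching reveals a maximum clique when the strip is correctly placed. Each point enters and leaves the moving strip once, so $O(n)$ augmenting-path searches suffice for the whole algorithm.

\textbf{Borrowed ideas:} The other three lemmas are versions of standard facts. We prove them in full, so the argument depends on no outside result. Lemma~\ref{lem:segment} also follows from the classical completion of a set to a body of constant width~\cite{MMO}. Lemma~\ref{lem:tree} is a plain form of the envelope trees of~\cite{OvL,ACHM}. Lemma~\ref{lem:search} is the alternating search behind K\H{o}nig's theorem, applied to the doubled graph from Fulkerson's proof of Dilworth's theorem~\cite{Ful}. Running such a search through a geometric data structure, and updating the matching as a region moves, come from~\cite{AIKS,EE}. The distance inequality used in Lemma~\ref{lem:cover} is a special case of the slab lemma of Keil and Mondal~\cite{KM}.

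\section{Preliminaries}

Scale the disks to have diameter $1$, and let $P$ be the set of their $n\ge 2$ centers. Two points $p=(x_p,y_p)$ and $q=(x_q,y_q)$ of $P$ are adjacent exactly when their distance $|pq|$ is at most $1$. We assume no general position, and we treat coinciding centers as distinct points. We use the real RAM model.

Let $\phi(s)=\sqrt{1-s^2}$ for $|s|\le 1$. This function is even, concave, and strictly decreasing in $|s|$. Write $p\succ q$ if $|pq|>1$ and $y_p>y_q$. For a real number $t$, let
\[
P_t=\{p\in P : t\le x_p\le t+1\}
\]
be the set of points in the \emph{strip} at position $t$. Two non-adjacent points of $P_t$ cannot have the same height, so they satisfy $p\succ q$ or $q\succ p$.

The bipartite graph $H_t$ has two vertices $p^+$ and $p^-$ for each $p\in P_t$, and it has the edge $p^+q^-$ whenever $p\succ q$. We never list its edges explicitly. A \emph{matching} is a set of edges with no common endpoints. An \emph{augmenting path} for a matching $M$ joins two unmatched vertices and alternates between edges outside and inside $M$. Exchanging these two kinds of edges along the path gives a matching of size $|M|+1$.

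\section{Maximum Clique in a Unit Disk Graph}

We first recall how the earlier algorithms work. A \emph{lens} is the intersection of two congruent disks of radius at most $1$, each centered on the boundary of the other. Clark et al.~\cite{CCJ} showed that the points in a lens split into two cliques, so a largest clique among them can be found by bipartite matching. They try $O(n^2)$ lenses. Aggarwal et al.~\cite{AIKS} solve one lens in $O(n^{1.5}\log n)$ time, by running the Hopcroft--Karp algorithm~\cite{HK} on a geometric data structure~\cite{HS}.

Espenant et al.~\cite{EKM} recurse on both coordinates to reach a square. There a case analysis over the quadrants, with two different point orderings, shows that $O(n)$ lenses are enough. Each lens is passed to the routine of~\cite{AIKS}. Later work~\cite{Gao,FFP} avoids the recursion by sampling a point of the clique. This makes the algorithm randomized, and a fast matching routine is still needed for every lens.

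Strips have also been used. Keil and Mondal~\cite{KM} guess the leftmost and rightmost points of the clique, which gives $O(n^2)$ instances. Breu~\cite{Breu} showed that $\succ$ is transitive in a strip of width at most $\sqrt3/2$. In such a strip the cliques are the antichains of a partial order, and Fulkerson's construction finds a largest one. A clique, however, may need width $1$, and then transitivity fails: $(0,1)\succ(0.9,0.5)\succ(0,0)$, although the first and last points are adjacent. We will see that this failure is harmless for a suitable position of the strip.

\subsection{Idea of Our Algorithm}\label{sec:idea}

We use a search procedure that takes a matching $M$ of $H_t$ and returns either a larger matching or a clique of at least $|P_t|-|M|$ points (Lemma~\ref{lem:search}). We also show that, for some $t$, the quantity $|P_t|-|M|$ is at least the maximum clique size for every matching $M$ of $H_t$ (Lemma~\ref{lem:cover}). It is therefore enough to try all positions of the strip.

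The set $P_t$ changes only at the values $x_p-1$ and $x_p$, where $p\in P$. Let $T$ consist of these values and the midpoints between consecutive ones. Then $|T|<4n$, and every nonempty set $P_t$ occurs for some $t\in T$. Start with $M=\emptyset$, and do the following for each $t\in T$ in increasing order.
\begin{enumerate}
\item Remove from $M$ the edges at the points that have left the strip.
\item Run the search on $H_t$ and $M$. As long as it returns a larger matching, replace $M$ by that matching and repeat. When it returns a clique, record the clique.
\end{enumerate}
The output is the largest recorded clique.

\subsection{Placing the Strip}

The strip will be spanned by the horizontal segment $ab$ of the next lemma. This segment appears only in the analysis.

\begin{lemma}\label{lem:segment}
For every nonempty clique $C$ there are points $a=(t,h)$ and $b=(t+1,h)$ in the plane such that every point of $C$ is within distance $1$ of both.
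\end{lemma}

\begin{proof}
Let $I$ be the smallest interval containing the heights of the points of $C$. Its length is at most $1$. For $y\in I$, a point $(x,y)$ is within distance $1$ of all of $C$ exactly when $\ell(y)\le x\le r(y)$, where
\[
\ell(y)=\max_{q\in C}\bigl(x_q-\phi(y-y_q)\bigr),\qquad
r(y)=\min_{p\in C}\bigl(x_p+\phi(y-y_p)\bigr).
\]
Choose $h\in I$ to maximize the continuous function $r-\ell$. It suffices to prove $r(h)-\ell(h)\ge1$, since we can then take $t=\ell(h)$.

There are a point $p$ attaining $r(h)$ and a point $q$ attaining $\ell(h)$ such that $h$ lies in the closed interval between $y_p$ and $y_q$. Otherwise all points attaining either value would lie strictly on one side of the line $y=h$. Moving $h$ slightly towards them would then keep it in $I$, increase $r$ and decrease $\ell$.

The concave function $y\mapsto\phi(y-y_p)+\phi(y-y_q)$ equals $1+\phi(y_p-y_q)$ at both $y_p$ and $y_q$, so it is at least this large at $h$. Hence
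\[
r(h)-\ell(h)\ \ge\ x_p-x_q+1+\phi(y_p-y_q)\ \ge\ 1,
\]
where the last step holds because $|pq|\le 1$.
\end{proof}

\begin{lemma}\label{lem:cover}
For every nonempty clique $C$ there is a position $t$ such that $C\subseteq P_t$ and every matching of $H_t$ has at most $|P_t|-|C|$ edges.
\end{lemma}

\begin{proof}
Take $a=(t,h)$ and $b=(t+1,h)$ from Lemma~\ref{lem:segment}. A point within distance $1$ of both lies in the strip, so $C\subseteq P_t$. For each $p\in P_t\setminus C$, mark $p^+$ if $y_p\ge h$, and mark $p^-$ otherwise. This marks $|P_t|-|C|$ vertices, so it suffices to show that every edge $p^+q^-$ has a marked end.

Suppose that $y_p\ge h>y_q$. Since $|pq|>1$, either $p\notin C$ or $q\notin C$. Accordingly, $p^+$ or $q^-$ is marked.

Suppose that $y_p>y_q\ge h$. One of $a,b$ is horizontally at least as far from $p$ as $q$ is, and both are vertically at least as far. Thus $\max\{|pa|,|pb|\}\ge|pq|>1$. Hence $p\notin C$, and $p^+$ is marked. In the remaining case $h>y_p>y_q$, the same argument gives $\max\{|qa|,|qb|\}>1$, so $q^-$ is marked.
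\end{proof}

\subsection{Searching in a Strip}

A search that inspects all pairs takes $O(n^2)$ time, which would already give an $O(n^3)$-time algorithm. A binary tree lets us avoid inspecting all pairs.

\begin{lemma}\label{lem:tree}
After $O(n\log^2 n)$ preprocessing time, a set $Q$, initially equal to $P_t$, can be maintained under the following operations in $O(\log^3 n)$ time each: delete a point from $Q$; given $p\in P_t$, find a point $q\in Q$ with $p\succ q$ or report that there is none.
\end{lemma}

\begin{proof}
For $q\in P_t$ and $x\in[t,t+1]$, let $f_q(x)=y_q+\phi(x-x_q)$. Then $p\succ q$ exactly when $y_p>f_q(x_p)$, so a query only has to minimize $f_q(x_p)$ over $q\in Q$. Since $\phi$ is concave, $f_q-f_{q'}$ is nonincreasing whenever $x_q\le x_{q'}$.

Put the points $p_1,\dots,p_m$ of $P_t$, sorted by $x$-coordinate, at the leaves of a balanced binary tree. For a node $v$, let $F_v$ be the pointwise minimum of $f_q$ over the points $q\in Q$ below $v$, or $+\infty$ if there are none. Let $u$ and $w$ be the left and right children of $v$. By the monotonicity just noted, once $F_u(x)\le F_w(x)$ holds, it holds for all larger $x$. Store at $v$ the first index $i$ with $F_u(x_{p_i})\le F_w(x_{p_i})$, or $m+1$ if there is none.

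The stored index tells us which child attains $F_v(x_{p_j})$, for any $j$. We can therefore find this value and a minimizing point in $O(\log n)$ time by walking down from $v$. Taking $v$ to be the root answers a query. Once the indices below $v$ are known, binary search finds the index of $v$ in $O(\log^2 n)$ time. We compute all indices bottom-up at the start. After a deletion we recompute, bottom-up, those of the $O(\log n)$ ancestors of the deleted leaf.
\end{proof}

\begin{lemma}\label{lem:search}
Given $P_t$ and a matching $M$ of $H_t$, one can find in $O(n\log^3 n)$ time either a matching of $H_t$ with $|M|+1$ edges or a clique with at least $|P_t|-|M|$ points.
\end{lemma}

\begin{proof}
Start with $A=\{p\in P_t: p^+\text{ is unmatched}\}$ and $B=\emptyset$. While there are $p\in A$ and $q\in P_t\setminus B$ with $p\succ q$, record that $q^-$ was reached from $p^+$ and proceed as follows. If $q^-$ is unmatched, tracing back the search gives an augmenting path, and we return the enlarged matching. Otherwise $M$ has an edge $s^+q^-$, and we add $q$ to $B$ and $s$ to $A$. The point $s$ is new to $A$, since it can enter only together with $q$. Thus $|A|-|B|=|P_t|-|M|$ throughout.

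If the loop ends, return $A\setminus B$, which has at least $|P_t|-|M|$ points. It is a clique, because two non-adjacent points in it could be named $p,q$ with $p\succ q$, and the loop would have continued.

To implement the loop, keep $Q=P_t\setminus B$ in the structure of Lemma~\ref{lem:tree}. Take the points of $A$ in order of insertion, and query each one until no answer remains. Since $Q$ only shrinks, that point need not be queried again. This takes at most $2n$ queries and $n$ deletions.
\end{proof}

We can now analyze the algorithm of Section~\ref{sec:idea}.

\begin{theorem}\label{thm:main}
A maximum clique in the intersection graph of $n$ given unit disks in the plane can be found deterministically in $O(n^2\log^3 n)$ time, and in particular in $O(n^{2.5}\log n)$ time.
\end{theorem}

\begin{proof}
The relation $\succ$ does not depend on $t$, so $M$ is a matching of $H_t$ after Step~1. Every recorded set is a clique by Lemma~\ref{lem:search}. Let $C$ be a maximum clique and take $t$ from Lemma~\ref{lem:cover}. The graph $H_t$ depends only on the nonempty set $P_t$, so we may assume that $t\in T$. The clique recorded at this position has at least $|P_t|-|M|\ge|C|$ points. Hence the output is a maximum clique.

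Each point leaves the strip at most once and takes at most two edges of $M$ with it. Since $|M|\le n$ at all times, at most $3n$ searches return a larger matching. At each position exactly one search returns a clique. There are thus fewer than $7n$ searches, each taking $O(n\log^3 n)$ time. Sorting $T$ takes $O(n\log n)$ time, and computing $P_t$ and performing Step~1 take $O(n)$ time per position.
\end{proof}

\section{Conclusion and Directions for Future Work}

Lemmas~\ref{lem:cover} and~\ref{lem:search} show that the maximum clique size of a unit disk graph equals $\max_t\bigl(|P_t|-\nu(H_t)\bigr)$, where $\nu$ denotes the size of a maximum matching. One sweep evaluates this formula in $O(n^2\log^3 n)$ time. We chose the tree of Lemma~\ref{lem:tree} for its short proof, and finer envelope structures~\cite{HS,ACHM} are natural candidates for saving logarithmic factors. A more substantial question is whether the matching numbers of all the strips can be computed in subquadratic time. For circle trapezoid graphs, a sweep through closely related instances has recently led to a near-linear-time clique algorithm~\cite{KoM}.

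\end{document}
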